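\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title{Optimal rates of periodic homogenization for smooth Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $O(\eps^{1/3})$ rate of periodic homogenization due to Capuzzo-Dolcetta--Ishii is known to be optimal among Lipschitz Hamiltonians. We show that in dimensions $d\geq3$ it is attained by a $C^\infty$ Hamiltonian with convex sublevel sets, and that in dimensions $d\geq4$ the exponent cannot be improved for polynomial Hamiltonians. For Hamiltonians with positively curved level sets, we prove the rate $O(\eps^{1/2})$ in every dimension and show that it is optimal when $d\geq2$.
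\end{abstract}
\maketitle

\section{Introduction}
Coercive Hamilton--Jacobi equations homogenize in periodic environments, by a theorem of Lions--Papanicolaou--Varadhan~\cite{LPV}, and Capuzzo-Dolcetta--Ishii~\cite{CDI} bounded the error by $O(\eps^{1/3})$. For convex Hamiltonians, Tran--Yu~\cite{TY}, building on Burago~\cite{Burago}, obtained the optimal rate $O(\eps)$. Cooperman~\cite{Coop} showed that convexity cannot be dropped, by exhibiting differential games with rate $\Theta(\eps^{1/2})$. Recently, Jang--Sun--Tran--Yu~\cite{JSTY} proved that the optimal rate is $\eps^{1/2}$ when $d=1$, and gave the lower bounds $\eps^{1/3}|\log\eps|^{-4/3}$ when $d=2$ and $\eps^{1/3}$ when $d\geq3$. (We quote these results from the account in~\cite{LWZ}.) Their bounds are stated for the class of Lipschitz Hamiltonians, so one may still hope that convergence this slow is caused by roughness, or by saddle points, whose role was suggested in~\cite{Coop}.

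We show here that neither is needed: the worst possible rate occurs for a smooth Hamiltonian whose sublevel sets are all convex. What does improve the rate is curvature of the level sets. Together with~\cite{TY}, our results give the optimal exponent for three nested classes of smooth Hamiltonians in dimensions $d\geq3$. It is $1$ under convexity, $\frac12$ when the Hamiltonian is convex or has positively curved level sets, and $\frac13$ under quasiconvexity.

Write $\T:=\R/\Z$. By a Hamiltonian we mean a locally Lipschitz function $H\colon\T^d\times\R^d\to\R$ such that $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$. It is quasiconvex if every set $\{p\mid H(x,p)\leq E\}$ is convex. Given Lipschitz initial data $u_0$, let $u^\eps$ be the viscosity solution of
\begin{equation}\label{micro}
\begin{cases}
D_tu^\eps+H(\eps^{-1}x,D_xu^\eps)=0&\quad\text{in $(0,\infty)\times\R^d$,}\\
u^\eps(0,\cdot)=u_0&\quad\text{on $\R^d$.}
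\end{cases}
\end{equation}
As $\eps\to0$, the functions $u^\eps$ converge to the solution $\overline u$ of $D_t\overline u+\overline H(D_x\overline u)=0$ with the same initial data, where $\overline H$ is the effective Hamiltonian.

\begin{thm}\label{thm:main}
Let $d\geq3$. There are a quasiconvex Hamiltonian $H\in C^\infty(\T^d\times\R^d)$, Lipschitz initial data $u_0$, and constants $c,C>0$ such that, for every sufficiently small $\eps$,
\[
c\eps^{1/3}\leq\max_{|x|\leq2}\bigl(u^\eps(1,x)-\overline u(1,x)\bigr)\leq C\eps^{1/3}.
\]
\end{thm}

Even analyticity does not improve the exponent for general Hamiltonians.

\begin{thm}\label{thm:poly}
Let $d\geq4$, $\delta>0$, and $u_0(x):=\max\{x_1,0\}$. There is a Hamiltonian $H$, which is a polynomial in $p$ and a trigonometric polynomial in $x$, such that, for every sufficiently small $\eps$,
\[
u^\eps(1,0)-\overline u(1,0)\geq\eps^{1/3+\delta}.
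\]
\end{thm}

The level sets of the Hamiltonian in Theorem~\ref{thm:main} have flat pieces. Some such degeneracy is unavoidable.

\begin{thm}\label{thm:curved}
Let $d\geq1$, and let $H\in C^2(\T^d\times\R^d)$ be a Hamiltonian such that
\begin{equation}\label{curved}
D_p^2H(x,p)v\cdot v>0\qquad\text{whenever $v\neq0$ and $D_pH(x,p)\cdot v=0$.}
\end{equation}
Then, for each Lipschitz $u_0$, there is $C>0$ such that $|u^\eps(t,x)-\overline u(t,x)|\leq C\sqrt{\eps t}$ for all $\eps,t>0$ and $x\in\R^d$. If $d\geq2$, then there are a smooth $H$ satisfying~\eqref{curved} and a Lipschitz $u_0$ for which $u^\eps(1,e_1)-\overline u(1,e_1)\geq c\eps^{1/2}$ for every sufficiently small $\eps$.
\end{thm}

As in~\cite{Coop}, our examples contain several ``highways'', and the error comes from the cost of switching between them. To reach $\eps^{1/3}$ in this way, the best highway must change about $\mu^{-1}$ times along a segment of momenta, each time by a margin $\mu\approx\eps^{1/3}$. Such oscillations can be written directly into a Lipschitz Hamiltonian. A $C^2$ function has only $O(\mu^{-1/2})$ of them, which leads back to $\eps^{1/2}$. In our examples the oscillations are instead generated by the cell problem. The momentum determines a rotation number, and there is a resonance at each of the roughly $Q^2$ fractions with denominator about $Q=\mu^{-1/2}$.

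We do not determine the optimal exponent for general smooth Hamiltonians when $d=2$, nor whether a single polynomial Hamiltonian attains exactly $\eps^{1/3}$.

\section{Smooth examples of slow homogenization}
We use a few standard facts, for which we refer to Tran~\cite{Tran}. The number $\overline H(p)$ is the only constant $E$ for which $H(x,p+Dv)=E$ has a periodic viscosity solution $v$, called a corrector. It is also the least $E$ for which there is a periodic subsolution. Correctors are Lipschitz, uniformly for bounded $p$. If an equation is convex in the gradient, then a Lipschitz function is a viscosity subsolution if and only if it is a subsolution almost everywhere, and its mollifications are then subsolutions up to a locally uniform error $o(1)$. Finally, if $u_0(x)=\max_{p\in Z}p\cdot x$ for a compact convex set $Z$, then Hopf's formula~\cite{BE} gives
\begin{equation}\label{hopf}
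\overline u(1,x)=\max_{p\in Z}\bigl(p\cdot x-\overline H(p)\bigr).
\end{equation}

We write $\|s\|:=\dist(s,\Z)$ and $s_+:=\max\{s,0\}$. By Dirichlet's theorem, for all $\alpha\in\R$ and $Q\geq1$ there is a reduced fraction $m/q$ with $1\leq q\leq Q$ and $|q\alpha-m|\leq1/Q$.

\begin{defn}
Fix $L\geq1$ and open sets $O_1,\dots,O_J\subseteq\T^d$ with disjoint closures, called highways. A pair $(p,E)$ is \emph{admissible} on $O_j$ if $|p|,|E|\leq L$ and some $L$-Lipschitz function $v\colon\T^d\to\R$ satisfies $H(x,p+Dv)\leq E$ in $O_j$ in the viscosity sense.
\end{defn}

The following lemma is a subsolution form of the switching argument of~\cite{Coop}, with many switching points. We claim no novelty for this mechanism. The work lies in meeting its hypotheses with a smooth Hamiltonian.

\begin{lem}\label{lem:switch}
There are $L_*\geq2L$ and $C>0$, depending only on $d$, $L$ and the highways, with the following property. Assume that
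\begin{equation}\label{wall}
H(x,p)\leq-L\qquad\text{for $x\notin\textstyle\bigcup_jO_j$ and $|p|\leq L_*$.}
\end{equation}
Let $p_0\in\R^d$, $E_0,\nu,s_-,s_+\in\R$, $A\geq0$ and $\mu,\lambda,\gamma>0$ satisfy these conditions.
\begin{enumerate}
\item Both pairs $(p_0+s_\pm e_1,\,E_0+\nu s_\pm+A\mu)$ are admissible on every highway.
\item The interval $[s_-+\gamma,s_+-\gamma]$ contains $N\geq1$ disjoint closed intervals $I_k$ of length at most $\lambda$. For all $k$ and $j$, there is $s_{kj}\in I_k$ such that $(p_0+s_{kj}e_1,\,E_0+\nu s_{kj}-\mu)$ is admissible on $O_j$.
\item We have $u_0(x)\geq p_0\cdot x+\max_\pm s_\pm x_1$.
\end{enumerate}
Then, whenever $\eps\geq(A+1)\mu\lambda/(\gamma N)$ and $x_1=\nu$,
\[
u^\eps(1,x)\geq p_0\cdot x-E_0+\mu-C\eps.
\]
\end{lem}

\begin{proof}
Number the $I_k$ from left to right. Put $\rho:=(A+1)\mu/\gamma$ and divide $[-\rho,\rho]$ into $N$ equal pieces. Let $\phi$ be the convex function with $\phi(0)=0$ whose slope is $\min I_k$ on the left half of the $k$th piece and $\max I_k$ on the right half, continued linearly to $\R$. Let $\phi_{kj}$ be its supporting line with slope $s_{kj}$ at the midpoint of the $k$th piece. Then $0\leq\phi-\max_k\phi_{kj}\leq\lambda\rho/N\leq\eps$ on $[-\rho,\rho]$, and $\phi(y)\leq\max_\pm s_\pm y-\gamma|y|$ for all $y$.

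Let $v_{kj}$ and $v_{\pm j}$ be the functions given by admissibility, normalized to vanish at $0$. For $0\leq t\leq1$ and $y:=x_1-\nu t$, set
\begin{align*}
U_0&:=p_0\cdot x-E_0t+\max_\pm\bigl\{\phi(y)+\mu t,\ s_\pm y-A\mu t\bigr\},\\
U_j&:=p_0\cdot x-E_0t+\max_{k,\pm}\bigl\{\phi_{kj}(y)+\mu t+\eps v_{kj}(x/\eps),\ s_\pm y-A\mu t+\eps v_{\pm j}(x/\eps)\bigr\}.
\end{align*}
If $|y|\geq\rho$, then the maximum in $U_0$ is attained by a term $s_\pm y-A\mu t$. Hence $|U_j-U_0|\leq C_0\eps$ everywhere, with $C_0:=1+L\sqrt d$. As a maximum of subsolutions, $U_j$ is a subsolution of the equation in~\eqref{micro} where $x/\eps\in O_j$.

Take a smooth partition of unity $(\zeta_j)$ on $\T^d$ with $\zeta_j=1$ on $O_j$, and let $U:=\sum_{j=1}^J\zeta_j(x/\eps)U_j$. Since $\sum_jD\zeta_j=0$,
\[
|D_tU|\leq L,\qquad|D_xU|\leq L_*:=2L+C_0\sum_j\sup|D\zeta_j|.
\]
By~\eqref{wall}, $U$ is therefore a subsolution off the highways as well. We have $U(0,\cdot)\leq u_0+C_0\eps$, so comparison yields $u^\eps\geq U_0-2C_0\eps$. It remains to take $t=1$ and $y=0$.
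\end{proof}

\subsection{An example with curved level sets}\label{sec:two}
Let $d\geq2$, and let $\varphi$ be an increasing smooth diffeomorphism of $\R$ with $\varphi(t)=\sqrt t$ for $t\geq1$. Define
\[
H(x,p):=\varphi\bigl(|p|^2+\cos(2\pi x_2)\sin p_1-B\sin^2(2\pi x_2)\bigr),\qquad u_0(x):=\max\{\pi x_1,3\pi x_1\}.
\]
The argument of $\varphi$ is uniformly convex in $p$, so~\eqref{curved} holds.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:curved}]
Take $L=10$, $O_1=\{\|x_2\|<\frac18\}$ and $O_2=\{\|x_2-\frac12\|<\frac18\}$, and choose $B\geq1$ so large that~\eqref{wall} holds. Let $s\in[\pi,3\pi]$. There is a corrector for $se_1$ which depends only on $x_2$, so $\overline H(se_1)\geq\max_xH(x,se_1)\geq s$. By~\eqref{hopf}, $\overline u(1,e_1)\leq0$.

Next, $H(x,se_1)$ is at most $\sqrt{s^2+\sin s}$ on $O_1$ and at most $\sqrt{s^2-\sin s}$ on $O_2$. For small $\lambda$, Lemma~\ref{lem:switch} thus applies with $v=0$, $p_0=0$, $E_0=A=0$, $\nu=\gamma=1$, $s_-=\pi$, $s_+=3\pi$, the single interval $[2\pi-\frac\lambda2,2\pi+\frac\lambda2]$, and $\mu=\lambda/30$. Choosing $\lambda$ so that $\mu\lambda=\eps$ gives $u^\eps(1,e_1)\geq c\eps^{1/2}$.
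\end{proof}

\subsection{A quasiconvex example in three and higher dimensions}
We first build one highway. Write $x=(\tau,Y)$ with $\tau=x_1$ and $Y=(x_2,x_3)$, and let $P=(p_2,p_3)$. We think of $\tau$ as time for a particle moving in the $Y$-plane.

The \emph{ring} is the annulus with coordinates
\[
Y=\tfrac{z+4}{100}(\cos2\pi\theta,\sin2\pi\theta),\qquad|z|<3,\quad\theta\in\T.
\]
Join it to its translate by $(1,0)$ with a \emph{band}, that is, a smoothly embedded rectangle in $(0,1)\times(-\frac1{10},\frac1{10})$ with coordinates $-3<y<23$ and $|\eta|<\frac1{10}$. We require that $(z,\theta)=(y,\eta)$ in the first ring when $y<3$, that $(z,\theta)=(20-y,\frac12-\eta)$ in the second ring when $y>17$, and that the rest of the band meets neither ring. Let $\Sigma$ be the union of all $\Z^2$-translates of the ring and band. It is foliated by \emph{leaves}: the curves of constant $\eta$ in the bands, and the remaining rays of constant $\theta$ in the rings. Each leaf carries the coordinate $y$ or $z$. We single out the following compact sets and their translates:
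\begin{gather*}
\text{the \emph{wheel} }\{|z|\leq\tfrac54\},\qquad\text{the \emph{lane} }\{\tfrac74\leq y\leq\tfrac{73}4,\ |\eta|\leq\tfrac1{20}\},\\
\text{the \emph{core} }\{0\leq z\leq1\}\cup\{2\leq y\leq18,\ \eta=0\}.
\end{gather*}

Next we define the cost of moving along a leaf. Let $g$ be an increasing smooth diffeomorphism of $\R$ with $g(y)\geq y$ on $[0,20]$ and
\[
g(y)=2y\ \text{ for $y\leq3$},\qquad g(y)=y\ \text{ for $9\leq y\leq10$},\qquad g(y)=10+\tfrac y2\ \text{ for $y\geq14$}.
\]
Set
\[
\ell(y,y'):=\int_0^yg+\int_0^{y'}g^{-1}-yy'=\int_{g(y)}^{y'}\bigl(g^{-1}(s)-y\bigr)\,ds.
\]
Since $g$ is bi-Lipschitz, $\ell(y,y')$ is comparable to $(y'-g(y))^2$. Let
\[
V_0(y):=\tfrac12\ell(y,y),\qquad\Gamma(y):=\tfrac12\int_0^y(g-g^{-1}),\qquad p_*:=\Gamma(20).
\]
As $g$ preserves $[0,9]$ and $[10,20]$, we have $0\leq p_*<91$. Expanding the definitions gives
\begin{equation}\label{h}
h(y,y'):=V_0(y)+\tfrac12(y-y')^2+V_0(y')=\ell(y,y')+\Gamma(y')-\Gamma(y).
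\end{equation}
In both rings $V_0=z^2/8$, while $\Gamma=\frac38z^2$ in the first and $\Gamma=p_*-\frac38z^2$ in the second. Within either ring, therefore,
\begin{equation}\label{hring}
h=(z-\tfrac12z')^2+\tfrac38(z'^2-z^2)=(z'-\tfrac12z)^2-\tfrac38(z'^2-z^2).
\end{equation}

Fix $\kappa$ so large that
\begin{equation}\label{kappa}
\frac{\kappa}{200k^2}\geq32\cdot2^{-k/2}\qquad\text{for all integers $k\geq1$.}
\end{equation}
For a constant $M$ to be chosen later, take the following smooth objects, periodic in $\tau$ and $Y$.
\begin{itemize}
\item A potential $V$ with $V\geq z^2/8$ on the wheel, $V\geq V_0(y)+M\eta^2$ on the lane, and $V\geq M$ elsewhere, and with equality on the core.
\item A field $\xi$, defined up to sign, which equals $\pm\sigma\partial_z$ on the ring, $\pm\sigma\partial_y$ on the band, and $0$ elsewhere. Here $0\leq\sigma\leq1$ is compactly supported in $\Sigma/\Z^2$ and equals $1$ on the core and on $\{0\leq y\leq20,\ \eta=0\}$.
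\item Cutoffs $\sigma_1(z),\sigma_2(z)\geq0$, extended by zero off the rings. The first equals $1$ on the wheel and is supported in $\{|z|<\frac74\}$. The second equals $1$ on $\{|z|\leq1\}$ and is supported in $\{|z|<\frac54\}$.
\item A convex function $\Phi\geq0$ on $\R$, vanishing on $(-\infty,\kappa]$, with $\Phi(s)\geq s-\kappa-1$.
\item Functions $\chi_1,\dots,\chi_4\geq0$ on $\T$ with integral $1$, where $\chi_i$ is supported in $(\frac{i-1}4,\frac i4)$.
\end{itemize}
Write $P_\theta:=P\cdot\partial_\theta$, and note that $|P_\theta|\leq|P|$. For $\omega\in\R$, define
\begin{equation}\label{K}
K_\omega(\tau,Y,P):=-(\chi_1+\chi_3)V+\tfrac12\chi_2\,(\xi\cdot P)^2+\chi_4\bigl(\sigma_1\omega P_\theta+\sigma_2\Phi(P_\theta)\bigr).
\end{equation}
This function is smooth, and convex in $P$. Let $R_\omega$ be the time-$\omega$ flow of $\sigma_1\partial_\theta$, which turns each wheel by $\omega$ and fixes each lane pointwise. We will determine, to sufficient accuracy, the numbers $r$ and $e$ for which some Lipschitz function $W$ satisfies
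\begin{equation}\label{cell}
D_\tau W+K_\omega(\tau,Y,D_YW)\leq e\ \text{ a.e.},\qquad W-(p_*+r)x_2\ \text{ is $\Z^3$-periodic}.
\end{equation}

Here is the picture. In each unit of time the particle slides along a leaf, and then the wheels turn. The particle earns a net reward $r$ for each trip along a lane and around the next wheel. It must cross the lane slowly, so the penalty $M\eta^2$ forces it to keep close to the axis. It therefore boards the wheel at $\theta=\frac12$ and has to wait until it is carried close to $\theta=0$. The term $\Phi$ acts as a ratchet, which lets the particle correct its angle forwards but not backwards. Whether a trip of duration about $1/r$ pays off then depends on which side of a nearby fraction $\omega$ lies. In dynamical terms, the wheel carries a whiskered torus as in Arnold~\cite{Arnold}, and $\ell$ is a discrete version of Ma\~n\'e's Lagrangian of a vector field~\cite{Mane}.

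We use four highways, with angles
\[
\omega_1(\alpha)=\alpha,\qquad\omega_2(\alpha)=\alpha+\tfrac12,\qquad\omega_3(\alpha)=-\alpha,\qquad\omega_4(\alpha)=-\alpha-\tfrac12.
\]
For every $\alpha$, at least one of them is profitable.

\begin{lem}\label{lem:res}
There is $c_1\in(0,1]$, independent of $M$, with the following property. Let $r\in[0,1]$ and $\alpha,e\in\R$. If~\eqref{cell} has a solution in $\{|x_3|<\frac1{10}\}$ for each of the four angles $\omega_j(\alpha)$, then $e\geq c_1r^2$.
\end{lem}

\begin{proof}
Fix one angle $\omega$. After mollifying and increasing $e$ by an arbitrarily small amount, we may assume that $W$ is smooth. Let $w:=W(0,\cdot)$. Suppose that $Y,Y'$ lie in the core and are joined by a piece of leaf on which $\sigma=1$, and let $y,y'$ be their coordinates on the leaf. Consider the path which rests at $Y$, slides to $Y'$ at speed $|y'-y|\chi_2$, rests again, and then follows $\chi_4\sigma_1\omega\partial_\theta$. Integrating~\eqref{cell} along it gives
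\begin{equation}\label{onestep}
w(R_\omega Y')\leq w(Y)+h(y,y')+e.
\end{equation}
For $\Delta\in[0,1]$ we have $\Delta s-\Phi(s)\leq(\kappa+1)\Delta$. So, if $Y'$ is on a wheel, we may replace $R_\omega$ by $R_{\omega+\Delta}$ at the extra cost $(\kappa+1)\Delta$. Iterating~\eqref{onestep} on the circle $z=0$ shows that $e\geq0$.

Let $Q\geq1$ be an integer, and let $m/q$ be the fraction given by Dirichlet's theorem. If $q$ is even, then $\|n\alpha-\frac12\|\leq1/Q$ for $n=q/2$. If $q$ is odd, then $\|n(\alpha+\frac12)-\frac12\|\leq1/Q$ for $n=q$. Hence one of the four angles $\omega$ satisfies
\[
n\omega+\Delta\in\tfrac12+\Z\qquad\text{for some $1\leq n\leq Q$ and $0\leq\Delta\leq1/Q$.}
\]
For this angle, we apply~\eqref{onestep} along the following trip, which starts at $(y,\eta)=(2,0)$.
\begin{enumerate}
\item Take $Q$ steps along the axis $\eta=0$, with $y_0=2$ and $y_{k+1}=g(y_k)+\beta$. We have $y_Q\leq9$ if $\beta=0$ and $y_Q\geq18$ if $\beta=16/Q$, so we may choose $\beta\in[0,16/Q]$ with $y_Q=18$. Since $g(18)>18$, all $y_k$ then lie in $[2,18]$. By~\eqref{h}, the sum of $h$ over these steps is at most $\Gamma(18)-\Gamma(2)+CQ\beta^2\leq p_*-3+C/Q$.
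\item The particle is now at $(z,\theta)=(2,\frac12)$ in the second ring. Take $n+1$ steps through the radii $z_k=\max\{2^{1-k},2^{k-n}\}$, $0\leq k\leq n+1$, and add $\Delta$ to the first turn. The particle is turned $n$ times, so it ends at $(z,\theta)=(2,0)$. Each step halves or doubles $z$, except for at most one step which stays at the least radius $z_*$. By~\eqref{hring}, the sum of $h$ is at most $\frac34(4-z_*^2)+\frac14z_*^2\leq3$.
\end{enumerate}
The trip ends at the translate of its starting point by $(1,0)$, so $w$ has increased by $p_*+r$. Thus $r\leq C_1/Q+3Qe$, where $C_1\geq1$ depends only on $g$ and $\kappa$. If $r>0$, the choice $Q=\lceil2C_1/r\rceil$ finishes the proof.
\end{proof}

In the other direction, we solve~\eqref{cell} when the wheel does not deliver the particle to the exit in time. For $\Lambda\geq\kappa$, let
\[
f(\theta):=\min_{k\in\Z}\max\{\kappa(\theta-k),\,-\Lambda(\theta-k)\}.
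\]
This function is periodic, subadditive and $\Lambda$-Lipschitz, with $f'\leq\kappa$ and $f(\theta)\geq\kappa\|\theta\|$.

\begin{lem}\label{lem:sub}
For each $\Lambda\geq\kappa$, we can choose $M$ and $L_0$ so that the following holds. If $r,e\in[0,1]$, $|\omega|\leq4$, and
\begin{equation}\label{nonres}
f(\tfrac12-n\omega)+ne\geq r+8\cdot2^{-n}\qquad\text{for all integers $n\geq1$,}
\end{equation}
then~\eqref{cell} has an $L_0$-Lipschitz solution on $\R^3$.
\end{lem}

\begin{proof}
We first construct $w=W(0,\cdot)$. Let
\[
a_n(z):=-\tfrac38z^2+\tfrac34(|z|-2^{2-n})_+^2.
\]
For $|z|,|z'|\leq\frac54$, we claim that
\begin{equation}\label{an}
a_1(z)=-\tfrac38z^2,\qquad a_n(z)\geq\tfrac38z^2-8\cdot2^{-n},\qquad a_{n+1}(z')\leq a_n(z)+h(z,z').
\end{equation}
The first statement is clear, and the second follows from $(|z|-t)_+^2\geq z^2-2|z|t$ for $t\geq0$. For the third, put $s:=(|z|-2^{2-n})_+$ and $t:=|z'-\frac12z|$. Then $(|z'|-2^{1-n})_+\leq\frac12s+t$, so by~\eqref{hring}
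\[
a_{n+1}(z')-a_n(z)-h(z,z')\leq\tfrac34(\tfrac12s+t)^2-\tfrac34s^2-t^2=-(\tfrac34s-\tfrac12t)^2\leq0.
\]

On the wheel centered at the origin, set
\[
w(z,\theta):=\min\Bigl\{\tfrac38z^2,\ \inf_{n\geq1}\bigl[a_n(z)+f(\theta-\tfrac12-n\omega)+ne-r\bigr]\Bigr\}.
\]
There we have
\begin{equation}\label{wbounds}
-\tfrac38z^2-r\leq w\leq\tfrac38z^2,\qquad\partial_\theta w\leq\kappa.
\end{equation}
On the band which leaves this wheel, define $w_0(y,\eta):=\Gamma(y)+\Lambda\varsigma(y)|\eta|$, where $\varsigma=-1$ for $y\leq9$, $\varsigma=1$ for $y\geq10$, and $\varsigma$ is affine in between. Set $w:=w_0$ on the lane. The function $w-(p_*+r)x_2$ is Lipschitz on the image of the wheel and lane in $\T^2$, with a constant depending only on $\Lambda$. Extend it to $\T^2$ with the same constant. This defines $w$ on $\R^2$.

We claim that, if $M$ is large enough in terms of $\Lambda$, then
\begin{equation}\label{step}
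w(R_\omega Y')\leq w(Y)+V(Y)+\tfrac12(y-y')^2+V(Y')+e
\end{equation}
for all points $Y,Y'$ on a common leaf, with coordinates $y,y'$. Points outside $\Sigma$ count as one-point leaves. There are four cases.
\begin{enumerate}
\item One of the points lies in no wheel or lane. Then $V(Y)+V(Y')\geq M$, while $w(R_\omega Y')-w(Y)$ is bounded in terms of $\Lambda$.
\item Both points lie in the same wheel. Then they have the same $\theta$. We compare the terms $\frac38z'^2$ and $\frac38z^2$ using~\eqref{hring}, and we compare term $n+1$ at $R_\omega Y'$ with term $n$ at $Y$ using~\eqref{an}.
\item The points lie in different wheels. By~\eqref{wbounds}, $w(R_\omega Y')-w(Y)\leq p_*+4<\frac12\cdot17^2\leq\frac12(y-y')^2$.
\item One point lies in a lane, and the other in that lane or a wheel. By periodicity, we may assume that the leaf is in the band on which $w_0$ is defined. For points $Z$ of this leaf,
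\begin{align*}
w(Z)&\geq w_0(Z),&w(R_\omega Z)&\leq w_0(Z)+\Lambda|\eta|&&\text{in the first wheel,}\\
w(Z)&\geq w_0(Z)-\Lambda|\eta|,&w(R_\omega Z)&\leq w_0(Z)+e&&\text{in the second wheel.}
\end{align*}
The first of these inequalities follows from~\eqref{nonres}, \eqref{an} and the Lipschitz bound for $f$. The last comes from the term $n=1$, and the other two from~\eqref{wbounds}. The error $\Lambda|\eta|$ enters~\eqref{step} only if $Y'$ is in the first wheel or $Y$ is in the second, and in both situations $g(y)-y'\geq1$. Moreover, $\varsigma\circ g=\varsigma$, so $|\varsigma(y')-\varsigma(y)|\leq2|y'-g(y)|$. Altogether,
\[
w(R_\omega Y')-w(Y)\leq\Gamma(y')-\Gamma(y)+3\Lambda|\eta|\,|y'-g(y)|+e.
\]
For large $M$ we have $3\Lambda|\eta|\,|y'-g(y)|\leq\ell(y,y')+M\eta^2$, so~\eqref{step} follows from~\eqref{h}.
\end{enumerate}

Now fix $M$ and $V$. Let $\phi_s$ be the flow of $\xi$. It is defined up to the sign of $s$, since $\xi$ lifts to a compactly supported vector field on a double cover of $\Sigma/\Z^2$. Put
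\[
S_t(Y):=\min_{s\in\R}\Bigl\{(w+V)(\phi_sY)+\frac{s^2}{2t}\Bigr\},\qquad S_0:=w+V.
\]
Minimizers satisfy $|s|\leq Ct$, so $S$ is Lipschitz on $[0,1]\times\R^2$, uniformly in $r,e,\omega$. The inequality $S_{t+t'}(\phi_{bt'}Y)\leq S_t(Y)+t'b^2/2$, valid for all $b\in\R$ and $t'\geq0$, shows that $D_tS+\frac12(\xi\cdot D_YS)^2\leq0$ almost everywhere. Since $\sigma\leq1$, the map $\phi_s$ changes the leaf coordinate by at most $|s|$. Thus~\eqref{step} implies $w\circ R_\omega-e\leq S_1+V$.

Let $t_i(\tau):=\int_0^\tau\chi_i$, and define $W-e\tau$ on the four quarters of $0\leq\tau\leq1$ to be, in order,
\[
w+t_1V,\qquad S_{t_2},\qquad(1-t_3)S_1+t_3(w\circ R_\omega-e),\qquad w\circ R_{(1-t_4)\omega}-e.
\]
The pieces match, and $W(1,\cdot)=W(0,\cdot)$, so $W$ extends periodically in $\tau$. Each piece satisfies~\eqref{cell}. For the last one, note that the term containing $\Phi$ vanishes by~\eqref{wbounds}.
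\end{proof}

Condition~\eqref{nonres} holds, below the threshold of Lemma~\ref{lem:res}, at about $r^{-2}$ places.

\begin{lem}\label{lem:arith}
There are $\Lambda\geq\kappa$ and $c,C>0$ such that the following holds for all small $r>0$.
\begin{enumerate}
\item For $\alpha=\pm\sqrt2$, all four angles $\omega_j(\alpha)$ satisfy~\eqref{nonres} with $e=r^2$.
\item There are at least $cr^{-2}$ disjoint closed intervals of length at most $Cr^2$, centered in $[0,1]$, each of which contains, for every $j$, a point $\alpha$ such that $\omega_j(\alpha)$ satisfies~\eqref{nonres} with $e=\frac12c_1r^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By subadditivity, $2f(\frac12-n\omega)\geq f(-2n\omega)$. It therefore suffices to check that
\begin{equation}\label{nonres2}
f(\mp k\alpha)+ke\geq2r+16\cdot2^{-k/2}\qquad\text{for all integers $k\geq1$,}
\end{equation}
with the upper sign for $j=1,2$ and the lower sign for $j=3,4$. Since $\|k\sqrt2\|\geq1/(4k)$, part (1) follows from~\eqref{kappa} and the inequality $\kappa/(8k)+kr^2\geq2r$.

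For part (2), let $Q:=c_1/(12r)$ and $\Lambda:=\max\{\kappa,480/c_1\}$. Let $\mathcal D$ be the set of $\beta\in[0,1]$ such that $\|k\beta\|\geq1/(100k^2)$ for all $k\geq1$ and $\|q\beta\|>1/Q$ for all $1\leq q\leq Q/10$. Its measure is at least $1-\frac1{25}-\frac15>\frac12$. A maximal disjoint family of closed intervals of radius $11Q^{-2}$ with centers in $\mathcal D$ thus has at least $Q^2/88$ members.

Let $\beta$ be one of the centers. Dirichlet's theorem gives a reduced fraction $m/q$ with $Q/10<q\leq Q$ and $|\beta-m/q|\leq10Q^{-2}$. The points $\alpha:=m/q\pm r^2$ lie in the interval, and we verify~\eqref{nonres2} for them with the corresponding signs.

If $k>6/(c_1r)$, then $ke\geq3r$, which is enough for small $r$. Otherwise $kr^2\leq1/(2Q)$, and we claim that $f(\mp k\alpha)\geq4r$. Indeed, if $q\nmid k$, then $\|k\alpha\|\geq1/(2Q)\geq4r$. If $q\mid k$, then
\[
f(\mp k\alpha)=f(-kr^2)\geq\min\{\Lambda qr^2,\kappa/2\}\geq4r.
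\]
This proves~\eqref{nonres2} unless $16\cdot2^{-k/2}>2r$. In that case $k\leq C\log(1/r)$, so $\|k\alpha\|\geq\|k\beta\|-Ckr^2\geq1/(200k^2)$ for small $r$. Then $f(\mp k\alpha)\geq32\cdot2^{-k/2}$ by~\eqref{kappa}, and~\eqref{nonres2} holds again.
\end{proof}

It remains to stack the four highways and let the energy determine $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is the theorem of~\cite{CDI}. For the lower bound, take $c_1$ from Lemma~\ref{lem:res}, then $\Lambda$ from Lemma~\ref{lem:arith}, and then $M$ and $L_0\geq1$ from Lemma~\ref{lem:sub}.

We first make the dependence on $\omega$ bounded. Let $T\colon\R\to\R$ be smooth, equal to the identity on $[-L_0-1,L_0+1]$, and constant near $+\infty$ and near $-\infty$. Let $T_1\geq0$ be smooth and vanish on $[-L_0,L_0]$, with $T_1''\geq4|T''|$. For $|\omega|\leq4$, the function $\omega T(s)+T_1(s)$ is convex and equals $\omega s$ on $[-L_0,L_0]$, so it is at least $\omega s$ everywhere. Define $\tilde K_\omega$ by putting $\omega T(P_\theta)+T_1(P_\theta)$ in place of $\omega P_\theta$ in~\eqref{K}. Then $\tilde K_\omega$ is convex in $P$ and uniformly bounded below. Also $\tilde K_\omega\geq K_\omega$, with equality for $|P|\leq L_0$.

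Let $\Theta:=2\sup\chi_4\cdot\sup|T|\geq1$. Choose a smooth function $\alpha\colon\R\to[-3,3]$ with $|\alpha'|\leq1/\Theta$ and $\alpha(E)=E/\Theta$ for $|E|\leq2\Theta$. The highways are $O_j:=\{\|x_3-\frac j4\|<\frac19\}$ for $1\leq j\leq4$. Put $L:=2\Theta+L_0+p_*+1$, and take $L_*$ from Lemma~\ref{lem:switch}. Let $\zeta_j(x_3)\in[0,1]$ be smooth, supported in $O_j$, and equal to $1$ where $\|x_3-\frac j4\|\leq\frac1{10}$. Let $\Psi\geq0$ be a smooth convex superlinear function on $\R^d$ which vanishes for $|p|\leq L_*$. Choose $B\geq L+L_*$ so that $\tilde K_\omega\geq-B$ for $|\omega|\leq4$, and define
\[
F(x,p,E):=p_1+\Psi(p)+\sum_{j=1}^4\zeta_j\,\tilde K_{\omega_j(\alpha(E))}\bigl(x_1,(x_2,x_3-\tfrac j4),(p_2,p_3)\bigr)-B\Bigl(1-\sum_{j=1}^4\zeta_j\Bigr).
\]
Since $|\partial_EF|\leq\frac12$, the equation $H=F(x,p,H)$ defines a smooth function $H(x,p)$, and
\[
H(x,p)\leq E\quad\Longleftrightarrow\quad F(x,p,E)\leq E.
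\]
As $F$ is convex in $p$, the function $H$ is quasiconvex. It is coercive because $H-F(\cdot,\cdot,0)$ is bounded, and it satisfies~\eqref{wall} by the choice of $B$. We take
\[
u_0(x):=2\Theta|x_1|+p_*x_2+(x_2)_+.
\]

Let $p=se_1+(p_*+r)e_2$ with $s\in\R$ and $r\in[0,1]$. Put $E:=\overline H(p)$, and let $v$ be a corrector which depends only on $x_1,x_2,x_3$. Then $F(x,p+Dv,E)\leq E$ almost everywhere. After translation in $x_3$, the function $(p_*+r)x_2+v$ therefore solves~\eqref{cell} in $\{|x_3|<\frac1{10}\}$ with $e=E-s$, for each angle $\omega_j(\alpha(E))$. Lemma~\ref{lem:res} gives
\[
\overline H\bigl(se_1+(p_*+r)e_2\bigr)\geq s+c_1r^2.
\]
Now fix a small $r>0$ and let $x:=e_1+2c_1re_2$. By~\eqref{hopf},
\begin{equation}\label{ubar}
\overline u(1,x)\leq p_*x_2+\max_{0\leq r'\leq1}\bigl(2c_1rr'-c_1r'^2\bigr)=p_*x_2+c_1r^2.
\end{equation}

Put $p_0:=(p_*+r)e_2$. Suppose that $|\alpha|\leq\sqrt2$ and that $\omega_j(\alpha)$ satisfies~\eqref{nonres} with some $e\in[0,r^2]$. Let $W$ be given by Lemma~\ref{lem:sub}, translated by $\frac j4$ in $x_3$, and set $v:=W-p_0\cdot x$. Almost everywhere in $O_j$,
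\[
F\bigl(x,\,p_0+(\Theta\alpha-e)e_1+Dv,\,\Theta\alpha\bigr)\leq\Theta\alpha-e+D_\tau W+K_{\omega_j(\alpha)}\leq\Theta\alpha.
\]
By convexity this holds in the viscosity sense. So $(p_0+se_1,s+e)$ is admissible on $O_j$ for $s=\Theta\alpha-e$.

In view of Lemma~\ref{lem:arith}, the hypotheses of Lemma~\ref{lem:switch} now hold with
\[
E_0=c_1r^2,\quad\nu=1,\quad\mu=\tfrac12c_1r^2,\quad A=\tfrac2{c_1},\quad s_\pm=\pm\sqrt2\,\Theta-r^2,\quad\gamma=\tfrac14,\quad\lambda=Cr^2,\quad N\geq cr^{-2}.
\]
Here $(A+1)\mu\lambda/(\gamma N)\leq C_2r^6$ for a constant $C_2$. Given a small $\eps$, choose $r$ so that $\eps=C_2r^6$. Since $p_0\cdot x-E_0$ equals the right side of~\eqref{ubar}, we obtain
\[
u^\eps(1,x)-\overline u(1,x)\geq\mu-C\eps\geq c\eps^{1/3}.\qedhere
\]
\end{proof}

\subsection{A polynomial example in four and higher dimensions}
Cutoffs are no longer available, so we take the resonances from a linear flow on $\T^2$ with one stopping point, of the kind introduced by Stepanoff~\cite{Stepanoff}. Fix an integer $n\geq2$, on which all constants may depend. For $X=(x_2,x_3)$, let
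\[
a(X):=\sin^2(\pi x_2)+\sin^2(\pi x_3),\qquad b(X):=\sin(2\pi x_3),
\]
and define
\begin{align*}
G_1(X,p)&:=a(X)(p_2+p_1p_3)+p_1^{n+7}b(X)-p_1^{2n+9}+p_1^{2n+10}+p_2^{2n+10}+p_3^{2n+10},\\
G_2(X,p)&:=\varphi\bigl(G_1(X,(p_1,-p_2,-p_3))\bigr),\qquad\text{where $\varphi(t):=t^2/M-t$,}\\
H(x,p)&:=\cos^2(\pi x_4)\,G_1+\sin^2(\pi x_4)\,G_2+p_4^2+\dots+p_d^2-B\sin^2(2\pi x_4).
\end{align*}
The constants $M,B>0$ are chosen below. Both $G_j$ are coercive in $(p_1,p_2,p_3)$, so $H$ is coercive. For $\alpha\in[0,1]$, let $\overline G_j(\alpha)$ denote the effective Hamiltonian of $G_j$ at $(\alpha,0,0)$. Its corrector may be taken to depend only on $X$. The point is that $\overline G_1$ changes sign very often near $0$.

\begin{lem}\label{lem:step}
We have $\overline G_1(\alpha)\geq-\alpha^{2n+9}$. Moreover, the following holds for small $s>0$ and $Q:=s^{-n}$.
\begin{enumerate}
\item If $\alpha\in[s,6s]$ is a fraction with denominator at most $Q$, then $\overline G_1(\alpha)\geq s^{2n+9}$.
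\item For all $\alpha\in[s,6s]$ outside a set of measure $O(s^2)$, we have $\overline G_1(\alpha)\leq-\frac12s^{2n+9}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega:=(1,\alpha)$ and $|X|_*:=\dist(X,\Z^2)$. Then $a$ is comparable to $|X|_*^2$, and $|b|\leq2\sqrt a$. Since $G_1$ is convex in $(p_2,p_3)$, mollifying a corrector gives smooth periodic functions $v$ with
\begin{equation}\label{lin}
a\,\omega\cdot Dv+\alpha^{n+7}b\leq\overline G_1(\alpha)+\alpha^{2n+9}+o(1).
\end{equation}
Evaluating at $X=0$ proves the first claim.

For (1), let $\alpha=m/q$ in lowest terms. Consider the closed curve $X_\theta(t):=(t,\alpha t+\theta)$, $t\in\R/q\Z$, with $\theta:=s/Q$. We claim that
\begin{equation}\label{ints}
\int_0^q\frac ba(X_\theta(t))\,dt\geq1,\qquad\int_0^q\frac{dt}{a(X_\theta(t))}\leq\frac C\theta.
\end{equation}
Split the curve into the pieces $|t-j|\leq\frac12$, for $0\leq j<q$. If $j\neq0$ and $0\leq\theta'\leq\theta$, then $|X_{\theta'}(t)|_*\geq c(|t-j|+\|j\alpha\|)$ on the $j$th piece, because $\|j\alpha\|\geq2\theta$. Hence
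\[
\int_{1/2}^{q-1/2}|X_{\theta'}(t)|_*^{-2}\,dt\leq C\sum_{j=1}^{q-1}\|j\alpha\|^{-1}\leq CQ\log Q.
\]
The piece $j=0$ contributes at most $C/\theta$ to the second integral in~\eqref{ints}, and $Q\log Q\leq C/\theta$. This proves the second estimate.

The integral of $b/a$ along $X_0$ over $[\frac12,q-\frac12]$ is zero, since $b/a$ is odd. As $|D(b/a)|\leq C|X|_*^{-2}$, the same integral along $X_\theta$ is $O(\theta Q\log Q)$, which tends to $0$ with $s$. On the square $[-\frac12,\frac12]^2$, the function $b/a$ differs from $2x_3/(\pi|X|^2)$ by a continuous odd function. The piece $j=0$ therefore contributes
\[
-\frac2\pi\operatorname{Im}\int_{-1/2}^{1/2}\frac{dt}{(1+i\alpha)t+i\theta}+o(1)=\frac2{1+\alpha^2}+o(1)
\]
as $s\to0$, and~\eqref{ints} is proved. Now divide~\eqref{lin} by $a$ and integrate along $X_\theta$. The term containing $v$ drops out, leaving $\overline G_1(\alpha)+\alpha^{2n+9}\geq c\alpha^{n+7}\theta\geq cs^{2n+8}$. This gives (1).

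For (2), let $\rho:=s^{n+3}$ and $F:=b/(a+\rho^2)$. This function is odd, so it has mean zero, and $|D^jF|\leq C(|X|_*+\rho)^{-1-j}$ for $j\leq3$. Thus the $L^1$ norms of $DF$ and $D^3F$ are at most $C\log(1/s)$ and $C\rho^{-2}$ respectively, and the Fourier coefficients satisfy
\[
|k|\,|\hat F(k)|\leq C\log(1/s)\,(1+\rho|k|)^{-2}.
\]
Let $\mathcal D$ be the set of $\alpha\in[0,1]$ such that $|k\cdot\omega|\geq s^2|k|^{-3}$ for all $k\in\Z^2\setminus\{0\}$. Its complement has measure $O(s^2)$. Treating the cases $|k_1|>2|k_2|$ and $|k_1|\leq2|k_2|$ separately, we find $\int_{\mathcal D}|k\cdot\omega|^{-1}\,d\alpha\leq C|k|^{-1}\log(|k|/s)$. It follows that
\[
\int_{\mathcal D}\sum_{k\neq0}\frac{|k|\,|\hat F(k)|}{|k\cdot\omega|}\,d\alpha\leq C\rho^{-1}\log^2(1/s).
\]
So the sum is at most $\rho^{-1}s^{-3}=s^{-n-6}$ outside a set of measure $O(s^2)$. For such $\alpha$, Fourier series give a periodic $C^1$ solution of $\omega\cdot Dw=-F$ with $|Dw|\leq s^{-n-6}$. It satisfies
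\[
|a\,\omega\cdot Dw+b|=\frac{|b|\rho^2}{a+\rho^2}\leq\rho.
\]
If also $\alpha\in[s,6s]$, then $v:=\alpha^{n+7}w$ has $|Dv|\leq Cs$, and hence $G_1(X,(\alpha,Dv))\leq-\alpha^{2n+9}+Cs^{2n+10}$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $L\geq1$ be a Lipschitz constant for correctors $v_\alpha(X)$ of $G_1$, for all $\alpha\in[0,1]$. Choose $M$ so that $|G_1|\leq M/2$ for $|p|\leq2L$. Since $\varphi$ is decreasing on $(-\infty,M/2]$, and changing the sign of a function exchanges its subdifferentials and superdifferentials up to sign, $-v_\alpha$ is a corrector for $G_2$ and
\[
\overline G_2(\alpha)=\varphi\bigl(\overline G_1(\alpha)\bigr).
\]
In particular, $\overline G_2$ lies between $-\frac12\overline G_1$ and $-\frac32\overline G_1$, so $\max\{\overline G_1,\overline G_2\}\geq0$.

Next, we show that $\overline H(\alpha e_1)\geq\overline G_j(\alpha)$ for $j=1,2$. Let $v(X,x_4)$ be a corrector for $H$. Suppose that $\psi$ is smooth and $v(\cdot,0)-\psi$ has a strict local maximum at $X_0$. Then $v-\psi-kx_4^2$ has local maxima converging to $(X_0,0)$ as $k\to\infty$. Dropping the term $p_4^2$ from the subsolution inequality and passing to the limit, we obtain $G_1(X_0,(\alpha,D\psi(X_0)))\leq\overline H(\alpha e_1)$. So $v(\cdot,0)$ is a periodic subsolution for $G_1$ at this level, and in the same way $v(\cdot,\frac12)$ is one for $G_2$. Therefore $\overline H(\alpha e_1)\geq0$, and~\eqref{hopf} gives $\overline u(1,0)\leq0$.

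Take the highways $O_1=\{\|x_4\|<\frac18\}$ and $O_2=\{\|x_4-\frac12\|<\frac18\}$. If $B$ is large, then~\eqref{wall} holds. Since $\sin^2(2\pi x_4)=4\sin^2(\pi x_4)\cos^2(\pi x_4)$, we may also assume that $H\leq G_j$ on $O_j$ whenever $|p|\leq2L$ and $p_4=\dots=p_d=0$. Then $(\alpha e_1,E)$ is admissible on $O_j$ as soon as $|E|\leq1$ and $\overline G_j(\alpha)\leq E$.

Let $s$ be small and $\mu:=\frac12s^{2n+9}$. Remove from $[s,6s]$ the exceptional set of Lemma~\ref{lem:step}, and also every $\beta$ with $\|q\beta\|\leq1/Q$ for some $1\leq q\leq s^2Q$. We have removed a set of measure $O(s^2)$. Each remaining point $\beta$ satisfies $\overline G_1(\beta)\leq-\mu$ and $\overline G_2(\beta)\leq A\mu$, for a constant $A$. Pick such points $s_-\in[s,2s]$ and $s_+\in[5s,6s]$.

By Dirichlet's theorem, each remaining $\beta\in[3s,4s]$ is within $s^{2n-2}$ of a fraction with denominator at most $Q$. At this fraction $\overline G_1\geq2\mu$, so $\overline G_2\leq-\mu$. Take a maximal disjoint family of closed intervals of radius $s^{2n-2}$ centered at these points $\beta$. Lemma~\ref{lem:switch} applies with
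\[
p_0=0,\qquad E_0=\nu=0,\qquad\gamma=s/2,\qquad\lambda=2s^{2n-2},\qquad N\geq cs^{3-2n}.
\]
We have $(A+1)\mu\lambda/(\gamma N)\leq C_3s^{6n+3}$ for a constant $C_3$. Choosing $s$ so that $\eps=C_3s^{6n+3}$, we conclude that
\[
u^\eps(1,0)-\overline u(1,0)\geq\mu-C\eps\geq c\,\eps^{(2n+9)/(6n+3)}.
\]
The exponent is less than $\frac13+\delta$ when $n$ is large.
\end{proof}

\section{Faster homogenization for curved level sets}
We finish by proving the upper bound in Theorem~\ref{thm:curved}. The equation describes a game in which one player moves the state and the other controls only the speed of the clock. As in Fleming's approximation of differential games~\cite{Fleming}, we let the players alternate, in turns of length $h$. Changing who moves first costs only $O(h)$, and each turn can be homogenized with error $O(\eps)$.

The last statement is the theorem of Tran--Yu~\cite[Theorem 1.1]{TY}. Let $K$ be a convex Hamiltonian, and let $A_h^\eps$ and $\overline A_h$ be the time-$h$ solution operators for $K(x/\eps,p)$ and $\overline K(p)$. Then
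\begin{equation}\label{TY}
\sup_{\R^d}|A_h^\eps w-\overline A_hw|\leq C\eps\qquad\text{for all $h\geq0$,}
\end{equation}
where $C$ depends only on $K$, $d$ and the Lipschitz constant of $w$. The theorem is stated for bounded $w$, and extends to all Lipschitz $w$ by finite speed of propagation.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:curved}]
The functions $u^\eps$ and $\overline u$ are $R$-Lipschitz in $(t,x)$ for some $R$ independent of $\eps$. By~\eqref{curved} and compactness, there is $\lambda>0$ such that $D_p^2H+\lambda D_pH\otimes D_pH$ is positive definite for $|p|\leq R+1$. Thus $\exp(\lambda H)$ is convex in $p$ there. For a large constant $C'$, define
\[
K(x,p):=\begin{cases}\max\{\exp(\lambda H(x,p)),\ C'(|p|^2-R^2)\}&\quad\text{for $|p|\leq R+1$,}\\ C'(|p|^2-R^2)&\quad\text{otherwise.}\end{cases}
\]
This is a convex Hamiltonian which equals $\exp(\lambda H)$ for $|p|\leq R$. Let $\psi(E):=\exp(\lambda E)$ on a compact interval containing the values of $H$ for $|p|\leq R$, and continue $\psi$ by its tangent lines. Then $\psi$ is convex, the range of $\psi'$ is an interval $[b_0,b_1]\subseteq(0,\infty)$, and the Legendre transform $\psi^*$ is bounded on $[b_0,b_1]$.

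Since $H=\psi^{-1}\circ K$ for $|p|\leq R$, and $\psi^{-1}\circ K$ has effective Hamiltonian $\psi^{-1}\circ\overline K$, we have
\[
K(x/\eps,D_xu^\eps)-\psi(-D_tu^\eps)=0,\qquad\overline K(D_x\overline u)-\psi(-D_t\overline u)=0
\]
in the viscosity sense. Extend both functions by $u_0$ to negative times. Let $A^\eps:=A_h^\eps$ and $\overline A:=\overline A_h$ act on the variable $x$, and define
\[
Bw(t,x):=\max_{b_0\leq b\leq b_1}\bigl(w(t-bh,x)-h\psi^*(b)\bigr).
\]
We claim that, for $(u,A)=(u^\eps,A^\eps)$ and for $(u,A)=(\overline u,\overline A)$,
\begin{equation}\label{sandwich}
BAu\leq u\leq ABu\qquad\text{at times $t\geq b_1h$.}
\end{equation}
By continuity we may assume that $t>b_1h$. Write $\mathcal K(x,p)$ for $K(x/\eps,p)$ or $\overline K(p)$, and $\mathcal L$ for its Lagrangian.

Since $\psi(E)\geq bE-\psi^*(b)$, the function $(s,x)\mapsto u(t-bh+bs,x)+s\psi^*(b)$ is a supersolution of $D_sw+\mathcal K(x,D_xw)=0$. Comparison at $s=h$ gives the first inequality in~\eqref{sandwich}.

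For the second, let $\gamma\colon[0,h]\to\R^d$ be a $C^1$ curve, and put $z(s,t):=u(t,\gamma(s))-\int_0^s\mathcal L(\gamma,\dot\gamma)$. Suppose that $\phi$ is smooth and $z-\phi$ has a strict local maximum in $(0,h)\times(0,\infty)$. For large $k$, consider a nearby local maximum $(s,t,x)$ of
\[
u(t,x)-\int_0^s\mathcal L(\gamma,\dot\gamma)-\phi(s,t)-\tfrac k2|x-\gamma(s)|^2.
\]
There, $p:=k(x-\gamma(s))$ satisfies $|p|\leq R$ and
\[
\mathcal K(x,p)\leq\psi(-D_t\phi),\qquad D_s\phi=p\cdot\dot\gamma-\mathcal L(\gamma,\dot\gamma)\leq\mathcal K(\gamma(s),p).
\]
Letting $k\to\infty$, we see that $z$ is a subsolution of $D_sz-\psi(-D_tz)=0$. The characteristic speeds of this equation lie in $[b_0,b_1]$, and $B$ is its Hopf--Lax operator. Comparison in the cone of dependence gives
\[
u(t,\gamma(h))\leq Bu(t,\gamma(0))+\int_0^h\mathcal L(\gamma,\dot\gamma).
\]
Minimizing over curves with a given endpoint $\gamma(h)$ completes the proof of~\eqref{sandwich}.

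The three operators are monotone and commute with adding constants, so they are nonexpansive in the supremum norm. The operators $\overline A$ and $B$ also commute with translations, so they preserve $R$-Lipschitz functions. Replacing $A^\eps$ by $\overline A$ one factor at a time, starting from the right, we deduce from~\eqref{TY} that
\[
|(A^\eps B)^n\overline u-(\overline AB)^n\overline u|+|(BA^\eps)^n\overline u-(B\overline A)^n\overline u|\leq Cn\eps.
\]
Moreover, $B(\overline AB)^n=(B\overline A)^nB$, and $|Bw-w|\leq Ch$ for $R$-Lipschitz $w$. Hence
\[
|(\overline AB)^n\overline u-(B\overline A)^n\overline u|\leq Ch.
\]

Let $m(t):=\sup_{[0,t]\times\R^d}|u^\eps-\overline u|\leq2Rt$, and put $\varrho:=1-b_0/b_1<1$. Given $t\geq\eps$, take $n:=\lceil\sqrt{t/\eps}\,\rceil$ and $h:=t/(b_1n)$. We may iterate~\eqref{sandwich} $n$ times starting from time $t$, and the iterates involve only the values of $u$ at times in $[0,\varrho t]$. So, at time $t$,
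\begin{align*}
u^\eps&\leq(A^\eps B)^nu^\eps\leq(A^\eps B)^n\overline u+m(\varrho t)\leq(B\overline A)^n\overline u+C(n\eps+h)+m(\varrho t),\\
u^\eps&\geq(BA^\eps)^nu^\eps\geq(BA^\eps)^n\overline u-m(\varrho t)\geq(\overline AB)^n\overline u-C(n\eps+h)-m(\varrho t).
\end{align*}
Since $(B\overline A)^n\overline u\leq\overline u\leq(\overline AB)^n\overline u$ at time $t$, we obtain $|u^\eps-\overline u|\leq m(\varrho t)+C\sqrt{\eps t}$ there. For $t\leq\eps$, the same bound follows from $m(t)\leq2Rt$. Thus $m(t)\leq m(\varrho t)+C\sqrt{\eps t}$ for all $t>0$, and summing a geometric series gives $m(t)\leq C\sqrt{\eps t}$.
\end{proof}

\end{document}
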